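\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}

\def\nl{\smallskip\noindent}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\cA{{\mathcal A}}
\def\cG{{\mathcal G}}
\def\cO{{\mathcal O}}
\def\a{\alpha}
\def\b{\beta}
\def\c{\gamma}
\newcommand{\A}{{\rm A}}
\newcommand{\D}{{\rm D}}
\newcommand{\E}{{\rm E}}
\DeclareMathOperator{\het}{ht}
\DeclareMathOperator{\GL}{GL}

\title{A Lawrence--Krammer Representation on Restricted Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cA$ be the restriction of a simply laced Weyl arrangement to
an intersection of its hyperplanes. A linear representation of the
Deligne groupoid of $\cA$ is constructed which has the positive
restricted roots as a basis. It is shown to be faithful and to detect
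the infimum of a morphism. For the unrestricted arrangement it is the
Lawrence--Krammer representation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The Lawrence--Krammer representation, proved faithful for braid groups
in \cite{Big,Kra} and for the simply laced spherical Artin groups in
\cite{CW,Dig}, has the positive roots as a basis. Versions of it have
been found for folded diagrams (\cite{Dig,Cas}) and for complex
reflection groups (\cite{Mar}). Here we solve the corresponding problem
for restrictions of Weyl arrangements, which as a rule are not
reflection arrangements. They occur for threefold flops, where Hirano
and Wemyss \cite{HW} proved that their fundamental groups act
faithfully on derived categories. They also include the irreducible
crystallographic arrangements of rank greater than three (\cite{CL}).

Let $M$ be a Dynkin diagram of type $\A$, $\D$ or $\E$, with node set
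$I$, root system $\Phi$, Weyl group $W$ and Artin group $A$. Fix a
proper subset $J$ of $I$ and let $X_J$ be the subspace orthogonal to
the fundamental roots $\a_j$ $(j\in J)$. A {\em restricted root} is a
nonzero linear form on $X_J$ obtained by restricting a root. We write
$2N$ for the number of restricted roots and $\cA^J$ for the
arrangement of their kernels. Some values of $N$ are given in
Table~\ref{tab:N}. The Deligne groupoid $\cG$ of $\cA^J$ has the
chambers as objects, and the automorphism group of a chamber is the
fundamental group of the complexified complement of $\cA^J$.

We should say what was known. By the theory of ribbons
(\cite{Par,God}), this fundamental group embeds in $A$. Its linearity,
in dimension $|\Phi^+|$, therefore already follows from \cite{CW,Dig}.
The question we answer is whether it has a faithful representation
built on its own roots, that is, of dimension $N$. This number does
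not grow with $J$; for type $\A_n$, say, it depends only on the rank of
$\cA^J$. We know of no earlier construction of this kind for general
$J$. The closest results are those on folded diagrams, in which one
passes to the vectors fixed by a diagram automorphism. We pass instead
to the vectors fixed by a parabolic subgroup.

Let $\cO$ be the localization of $\Z[r^{\pm1}][t]$ at the polynomials
congruent to $1$ modulo $t$. It is a subring of $\Q(r,t)$, and
$\cO/t\cO=\Z[r^{\pm1}]$. Let $V$ be the free $\cO$-module with basis
$x_\b$ $(\b\in\Phi^+)$. For $k\in I$ put
\begin{equation}\label{tau}
\tau_kx_\b=\left\{
\begin{array}{ll}
0 & \mbox{if } (\a_k,\b)=2,\\
rx_{\b-\a_k} & \mbox{if } (\a_k,\b)=1,\\
x_\b & \mbox{if } (\a_k,\b)=0,\\
(1-r^2)x_\b+rx_{\b+\a_k} & \mbox{if } (\a_k,\b)=-1.
\end{array}\right.
\end{equation}
Cohen and Wales \cite{CW} showed that there are $T_{k,\b}\in\Z[r]$,
with $T_{k,\a_k}=r^4$, such that the maps
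\begin{equation}\label{sigma}
\sigma_k:\ x_\b\mapsto\tau_kx_\b+t\,T_{k,\b}\,x_{\a_k}
\end{equation}
satisfy the braid relations of $M$. This gives a representation
$\sigma$ of $A$ on $V\otimes\Q(r,t)$.

For $K\subseteq I$, let $A_K$ be the standard parabolic subgroup of
$A$ and let $V^K$ be the set of vectors of $V$ fixed by $A_K$. Each
chamber $C$ of $\cA^J$ has a type $K$ (Lemma \ref{chambers}), and we
set $V_C=V^K$. This module has a basis indexed by the restricted roots
which are positive on $C$ (Proposition \ref{basis}). A morphism $g$
from $C'$ to $C$ determines an element $F(g)$ of $A$, and
$\sigma(F(g))$ restricts to an isomorphism
$$\rho(g):\ V_C\otimes\Q(r,t)\to V_{C'}\otimes\Q(r,t).$$
The infimum $\inf(g)$, defined in Section \ref{sec:galleries}, counts
the half turns contained in $g$. Our main result reads as follows.

\begin{Thm}\label{th:main}
Let $M$ be of type $\A$, $\D$ or $\E$ and let $J$ be a proper set of
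nodes.
\begin{enumerate}[(i)]
\item Two morphisms of $\cG$ with the same ends and the same image
under $\rho$ are equal. In particular, the fundamental group of the
complexified complement of $\cA^J$ embeds in $\GL_N(\Q(r,t))$.
\item For each morphism $g$, the matrix $t^{-\inf(g)}\rho(g)$ has
entries in $\cO$ and is nonzero modulo $t$.
\item There is a vector in $V^J$ whose stabilizer in $A$ is $A_J$.
Hence the quotient $N_A(A_J)/A_J$ acts faithfully on the
$N$-dimensional space $V^J\otimes\Q(r,t)$.
\end{enumerate}
\end{Thm}

Sections \ref{sec:roots}--\ref{sec:monoid} set up the construction,
and the theorem is proved in Section \ref{sec:action}. The use of
positivity at $t=0$ is due to Krammer \cite{Kra}, and we take it in the
simple form found by H\'ee \cite{Hee}.

The reflection arrangements of types ${\rm B}_n$, ${\rm F}_4$ and
${\rm G}_2$ are restrictions of those of types $\D_{n+2}$, $\E_8$ and
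$\E_8$, respectively. A restriction of a restriction is again a
restriction, so the theorem applies to every restriction of an
irreducible Weyl arrangement.

\section{Restricted roots}\label{sec:roots}
We normalize roots by $(\b,\b)=2$ and write $r_i$ for the reflection
with root $\a_i$. For $K\subseteq I$, put $\Pi_K=\{\a_k\mid k\in K\}$.
By $\Phi_K$, $W_K$ and $w_K$ we denote the root system with base
$\Pi_K$, its Weyl group, and the longest element of that group. The
group $W_K$ permutes $\Phi^+\setminus\Phi_K$. Its orbits on this set
will be called {\em $K$-orbits}.

The two lemmas of this section are known (cf.\ \cite{Kos} for the first
and \cite{How} for the second). We include the short proofs.

\begin{Lm}\label{fibres}
Two roots in $\Phi^+\setminus\Phi_K$ have the same restriction to $X_K$
if and only if they lie in the same $K$-orbit.
\end{Lm}

\begin{proof}
As $W_K$ fixes $X_K$ pointwise, restriction is constant on $K$-orbits.
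Conversely, suppose that $\delta=\b-\c$ equals $\sum_{k\in K}c_k\a_k$.
We use induction on $\sum|c_k|$. If $\delta\ne0$, then
$(\delta,\delta)>0$, so $c_k(\a_k,\delta)>0$ for some $k$. After
interchanging $\b$ and $\c$ if necessary, we have $c_k>0$ and
$(\a_k,\b)>(\a_k,\c)$. Both inner products lie in $\{-1,0,1\}$, so
$(\a_k,\b)=1$ or $(\a_k,\c)=-1$. Replace $\b$ by $r_k\b=\b-\a_k$ in the
first case and $\c$ by $r_k\c=\c+\a_k$ in the second. This lowers $c_k$
by one and keeps both roots in their orbits.
\end{proof}

Let $C_K$ be the set of $p\in X_K$ with $(\a_i,p)>0$ for all
$i\notin K$. The faces of the Weyl arrangement are the simplicial
cones $wC_K$, and the chambers of $\cA^J$ are those faces which are
open in $X_J$. A {\em gallery} is a sequence of successively adjacent
chambers. It is {\em minimal} if it crosses no hyperplane twice.

\begin{Lm}\label{chambers}
The chambers of $\cA^J$ have the following properties.
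\begin{enumerate}[(i)]
\item Each chamber is $wC_K$ for a unique pair $(w,K)$ with
$w\Pi_K=\Pi_J$, and each such pair gives a chamber. We write $C=(w,K)$
and call $K$ the type of $C$.
\item For $C'=(w',K')$ and $C=(w,K)$, the length $l(w'^{-1}w)$ is the
number of roots which are positive on $C'$ and negative on $C$. This
number is additive along minimal galleries.
\item Let $C=(w,K)$ and $K\subseteq L\subseteq I$. Define $K'$ by
$\Pi_{K'}=-w_L\Pi_K$. Then $C^L=(ww_Kw_L,K')$ is a chamber, and the
hyperplanes separating it from $C$ are those containing the face
$wC_L$.
\end{enumerate}
\end{Lm}

\begin{proof}
(i). A face $wC_K$ determines $K$ and the coset $wW_K$. It is open in
$X_J$ exactly when $w\Phi_K=\Phi_J$. As $W_K$ is simply transitive on
the bases of $\Phi_K$, a unique member of the coset then maps $\Pi_K$
to $\Pi_J$.

\nl(ii). The length counts the roots $\b$ with
$w'^{-1}\b>0>w^{-1}\b$. No such root lies in $\Phi_J$, since both
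$w^{-1}$ and $w'^{-1}$ map $\Pi_J$ to positive roots. For
$\b\notin\Phi_J$, the sign of $w^{-1}\b$ is the sign of $\b$ on $C$,
and likewise for $w'$ and $C'$. Additivity holds because a root
changes sign at most once along a minimal gallery.

\nl(iii). We have $ww_Kw_L\Pi_{K'}=ww_K(-\Pi_K)=\Pi_J$, so $C^L$ is a
chamber. The roots whose sign is changed by $w_Lw_K$ are those of
$\Phi_L\setminus\Phi_K$. Hence the roots with opposite signs on $C$ and
$C^L$ form the set $w(\Phi_L\setminus\Phi_K)$. These are the roots
outside $\Phi_J$ which vanish on $wC_L$.
\end{proof}

The walls of $C=(w,K)$ are thus indexed by the nodes $i\notin K$. The
chamber across wall $i$ is $C^{K\cup\{i\}}$, and $C^I=-C$. By Lemma
\ref{fibres}, the element $w$ identifies the $K$-orbits with the
restricted roots positive on $C$. In particular there are $N$ of them.

\begin{table}
\begin{tabular}{|c|c|c|c|}
\hline
$M$ & type of $J$ & $|\Phi^+|$ & $N$\\
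\hline
$\A_n$ & any, with $|J|=n-m$ & $n(n+1)/2$ & $m(m+1)/2$\\
\hline
$\D_n$ & $\A_{k_1-1}\cdots\A_{k_m-1}$ & $n(n-1)$ & $m(m-1)+p$\\
$\D_n$ & $\A_{k_1-1}\cdots\A_{k_m-1}\D_l$ & $n(n-1)$ & $m^2+p$\\
\hline
$\E_6$ & $\A_1$, $\A_2$ & $36$ & $25$, $15$\\
$\E_7$ & $\A_1$, $\A_2$ & $63$ & $46$, $30$\\
$\E_8$ & $\A_1$, $\A_2$, $\A_3$, $\D_4$, $\E_6$ & $120$
 & $91$, $63$, $41$, $24$, $6$\\
\hline
\end{tabular}
\bigskip
\caption{The dimension $N$. In the first line for $\D_n$ we have
$\sum k_i=n$, and in the second $\sum k_i=n-l$ with $l\ge2$. In both,
$p$ is the number of $i$ with $k_i\ge2$.}\label{tab:N}
\end{table}

\begin{Example}
Let $M=\D_4$ and let $J$ consist of an end node. In suitable
coordinates on $X_J$, the restricted roots are $\pm\varepsilon_i\pm
\varepsilon_j$ $(1\le i<j\le3)$ and $\pm2\varepsilon_1$. So $\cA^J$ is
the non-Fano arrangement of seven planes, and Theorem \ref{th:main}
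embeds its group in $\GL_7(\Q(r,t))$.
\end{Example}

\section{Galleries}\label{sec:galleries}
We recall some facts from \cite{BS,Del} about the positive monoid
$A^+$, whose generators we denote by $s_i$. It embeds in $A$, and each
element of $A$ has the form $x^{-1}y$ with $x,y\in A^+$. The reduced
words of $w\in W$ all define the same element $\underline w$ of $A^+$,
and $\underline{vw}=\underline v\,\underline w$ when
$l(vw)=l(v)+l(w)$. Put $\Delta_L=\underline{w_L}$ and
$\Delta=\Delta_I$. The element $\Delta_L^2$ is central in $A_L$. An
element of $A^+$ is right divisible by $\Delta_L$ if and only if it is
right divisible by every $s_i$ with $i\in L$. Finally, all divisors of
an element of $A_L^+$ lie in $A_L^+$.

Galleries are composed from left to right. Let $\cG^+$ be the category
of galleries of $\cA^J$, subject to the relations identifying any two
minimal galleries with the same ends. Its morphisms are called {\em
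positive paths}. The relations preserve the number of steps, which we
call the length of a path. The groupoid $\cG$ is obtained by inverting
all positive paths. A {\em half turn} is the class of a minimal gallery
from a chamber to its negative. We write $h^k$ for a product of $k$
consecutive half turns, or of $-k$ inverses of half turns if $k<0$.

We need two results of Deligne \cite{Del}, valid for each finite
simplicial arrangement. The automorphism group of a chamber in $\cG$ is
the fundamental group of the complexified complement. Moreover, for
each morphism $g$ there is a $k$ such that $gh^k$ is represented by a
positive path. We let $\inf(g)$ be the supremum of the integers $k$ for
which $g=xh^k$ with $x$ positive.

For a step $a$ from $(w',K')$ to an adjacent chamber $(w,K)$, put
$F(a)=\underline{w'^{-1}w}$, and extend $F$ multiplicatively. By Lemma
\ref{chambers}(ii), the same formula then holds for each minimal
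gallery. Hence $F$ is defined on $\cG^+$, with values in $A^+$, and on
$\cG$, with values in $A$. By Lemma \ref{chambers}(iii), a minimal
gallery $c$ from $C^L$ to $C=(w,K)$ satisfies
\begin{equation}\label{Fc}
F(c)=\underline{w_Lw_K}=\Delta_L\Delta_K^{-1}.
\end{equation}
We write $a_i$ for the step into $C$ through wall $i$. It is the case
$L=K\cup\{i\}$ of \eqref{Fc}. As $w_Lw_K\a_i$ is negative, $s_i$ right
divides $F(a_i)$.

For a step as above, the element $\nu=w'^{-1}w$ maps $\Pi_K$ onto
$\Pi_{K'}$. If $\nu\a_k=\a_{k'}$, then $\nu r_k=r_{k'}\nu$ has length
$l(\nu)+1$, so $\underline\nu s_k=s_{k'}\underline\nu$. Therefore, for
each morphism $g$ from a chamber of type $K'$ to one of type $K$,
\begin{equation}\label{conj}
F(g)A_KF(g)^{-1}=A_{K'}\qquad\mbox{and}\qquad
F(g)\Delta_K=\Delta_{K'}F(g).
\end{equation}

The next proposition shows that divisibility of paths can be read off
in $A^+$. Its proof follows the arguments used for ribbons in
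\cite{Par,God}.

\begin{Prop}\label{divide}
Let $x$ be a positive path ending at a chamber $C$ of type $K$.
\begin{enumerate}[(i)]
\item If $i\notin K$ and $s_i$ right divides $F(x)$, then $x=ya_i$ for
some positive path $y$.
\item If $c$ is a positive path ending at $C$ and $F(c)$ right divides
$F(x)$, then $x=yc$ for some positive path $y$.
\end{enumerate}
\end{Prop}

\begin{proof}
We prove both parts together by induction on the length of $x$.

\nl(i). As $F(x)\ne1$, we can write $x=ya_j$, and we may assume
$j\ne i$. Put $L=K\cup\{i,j\}$ and let $K'$ be the type of the first
chamber of $x$. By \eqref{conj}, the element
$$F(x)\Delta_K=\Delta_{K'}F(x)$$
is right divisible by each $s_k$ with $k\in K$, and also by $s_i$ and
$s_j$. So it is right divisible by $\Delta_L$. By \eqref{Fc}, this
means that $F(c)$ right divides $F(x)$, where $c$ is a minimal gallery
from $C^L$ to $C$. The walls $i$ and $j$ both separate $C$ from $C^L$,
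so $c=c'a_j=c''a_i$ in $\cG^+$. Cancelling $F(a_j)$, we see that
$F(c')$ right divides $F(y)$. By (ii) for the shorter path $y$, we have
$y=y'c'$. Hence $x=y'c=y'c''a_i$.

\nl(ii). There is nothing to prove if $c$ is empty, so let $c=c'a_i$.
Then $s_i$ right divides $F(x)$, and (i) gives $x=ya_i$. Now $F(c')$
right divides $F(y)$, and induction applies.
\end{proof}

\section{The positive monoid}\label{sec:monoid}
By \eqref{sigma}, the monoid $A^+$ preserves $V$. It acts on $V/tV$ by
way of the maps $\tau_k$, and we write $\tau(x)$ for the matrix of
$x\in A^+$ in this action.

Two features of \eqref{tau} will be used. First, every entry of
$\tau(x)$ is a sum of products of $r$ and $1-r^2$. Such an entry is
either zero or positive at $r=\frac12$. So {\em no cancellation}
occurs: a sum of such terms vanishes only if all terms vanish. Second,
each $\tau_k$ is a symmetric matrix. Thus the transpose of $\tau(x)$ is
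the matrix of the reversed word.

The first two lemmas are in essence those of \cite{Kra,CW} and
\cite{Hee}, respectively.

\begin{Lm}\label{kill}
If $\b\in\Phi^+$ and $w\b<0$, then $\tau(\underline w)x_\b=0$.
\end{Lm}

\begin{proof}
We use induction on $l(w)$. Write $w=w'r_k$ with $l(w')<l(w)$, so that
$w'\a_k>0$. The case $\b=\a_k$ is clear. Otherwise $\c=r_k\b$ is
positive and $w'\c<0$. By \eqref{tau}, the vector $\tau_kx_\b$ is a
multiple of $x_\c$ unless $(\a_k,\b)=-1$. In that case $x_\b$ occurs as
well, but then $w'\b=w'\c-w'\a_k$ is also negative. In all cases
$\tau(\underline{w'})$ annihilates $\tau_kx_\b$.
\end{proof}

\begin{Lm}\label{hee}
Let $x\in A^+$ and $i\in I$. The column of $\tau(x)$ indexed by $\a_i$
vanishes if and only if $s_i$ right divides $x$. The row indexed by
$\a_i$ vanishes if and only if $s_i$ left divides $x$.
\end{Lm}

\begin{proof}
The second assertion is the transpose of the first. If $s_i$ right
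divides $x$, then $\tau(x)x_{\a_i}=0$ by \eqref{tau}. For the converse
we use induction on the length of $x$. Clearly $x\ne1$, so $x=ys_j$,
and we may assume $j\ne i$.

If $i$ and $j$ are not adjacent, then $\tau(y)x_{\a_i}=0$. So $y=zs_i$
and $x=zs_js_i$.

If they are adjacent, then $\tau(y)$ annihilates
$(1-r^2)x_{\a_i}+rx_{\a_i+\a_j}$. As there is no cancellation, it
annihilates both $x_{\a_i}$ and $x_{\a_i+\a_j}$. The first fact gives
$y=zs_i$. Since $\tau_ix_{\a_i+\a_j}=rx_{\a_j}$, the second then gives
$\tau(z)x_{\a_j}=0$, whence $z=z's_j$. So $x=z's_js_is_j=z's_is_js_i$.
\end{proof}

\begin{Lm}\label{delta}
The map $t^{-1}\sigma(\Delta)$ is an automorphism of $V$.
\end{Lm}

\begin{proof}
It maps $V$ into $V$, because $\tau(\Delta)=0$ by Lemma \ref{kill}. The
map $\sigma_k$ multiplies $x_{\a_k}$ by $tr^4$. Modulo this vector it
is a direct sum of identity blocks and of $2\times2$ blocks of
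determinant $-r^2$. So $\det\sigma_k$ is $t$ times a unit of $\cO$. As
the length of $\Delta$ equals the rank of $V$, the determinant of
$t^{-1}\sigma(\Delta)$ is a unit.
\end{proof}

We now determine the fixed vectors of $A_K$. For a $K$-orbit $O$, put
$$u_O=\sum_{\b\in O}r^{\het(\b)}x_\b,$$
where $\het(\b)$ is the height of $\b$.

\begin{Prop}\label{basis}
For each $K$-orbit $O$ there is a vector $v_O\in V^K$ congruent to
$u_O$ modulo $t$. These vectors form a basis of $V^K$ over $\cO$, and
a basis of the fixed space of $A_K$ in $V\otimes\Q(r,t)$.
\end{Prop}

\begin{proof}
Let $U$ be the span of the $x_\b$ with $\b\in\Phi_K\cap\Phi^+$. It is
stable under $\sigma_k$ for $k\in K$. On $V/U$ the map $\sigma_k$
agrees with $\tau_k$. By \eqref{tau}, a vector
$\sum_{\b\notin\Phi_K}c_\b x_\b$ is fixed by $\tau_k$ if and only if
$c_{\b+\a_k}=rc_\b$ whenever $(\a_k,\b)=-1$. Consequently the vectors
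of $V/U$ fixed by all $\sigma_k$ $(k\in K)$ are freely spanned by the
images of the $u_O$.

Put $z=\sigma(\Delta_K^2)$. By Lemma \ref{kill}, the restriction of $z$
to $U$ vanishes modulo $t$. So the determinant of $1-z$ on $U$ is
congruent to $1$ modulo $t$, and $1-z$ is an automorphism of $U$. In
particular $U$ contains no nonzero fixed vector of $A_K$.

As $u_O$ is fixed by each $\tau_k$ with $k\in K$, the vector
$zu_O-u_O$ lies in $tU$. Let $y\in tU$ be the solution of
$(1-z)y=zu_O-u_O$ and put $v_O=u_O+y$. This is the unique vector of the
coset $u_O+U$ fixed by $z$. For $k\in K$, the map $\sigma_k$ preserves
the coset and commutes with $z$, so it fixes $v_O$.

Finally, let $v$ be any fixed vector. Modulo $U$ it agrees with a
linear combination of the $v_O$. The difference is a fixed vector in
$U$, and so is zero. The same argument applies over $\Q(r,t)$.
\end{proof}

\section{The Groupoid Action}\label{sec:action}
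Let $g$ be a morphism from $C'$ to $C$, where these chambers have types
$K'$ and $K$. By \eqref{conj}, the map $\sigma(F(g))$ carries the fixed
space of $A_K$ onto that of $A_{K'}$. Its restriction is $\rho(g)$, and
clearly $\rho(gg')=\rho(g)\rho(g')$. We regard $\rho(g)$ as an
$N\times N$ matrix by means of Proposition \ref{basis}.

For a positive path $x$, the map $\rho(x)$ sends $V^K$ into $V^{K'}$,
so its entries lie in $\cO$. The $u_{O'}$ are linearly independent
modulo $t$. Hence the column of $\rho(x)$ indexed by $O$ vanishes
modulo $t$ if and only if $\tau(F(x))u_O=0$. For $i\notin K$, let $O_i$
be the $K$-orbit of $\a_i$.

\begin{Lm}\label{column}
Let $x$ be a positive path ending at a chamber of type $K$, and let
$i\notin K$. The column of $\rho(x)$ indexed by $O_i$ vanishes modulo
$t$ if and only if $x=ya_i$ for some positive path $y$.
\end{Lm}

\begin{proof}
Put $L=K\cup\{i\}$. The orbit $O_i$ consists of positive roots of
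$\Phi_L\setminus\Phi_K$, and $w_Lw_K$ makes all of these negative. By
\eqref{Fc} and Lemma \ref{kill}, we have $\tau(F(a_i))u_{O_i}=0$. This
proves one direction.

Conversely, suppose $\tau(F(x))u_{O_i}=0$. As there is no cancellation,
$\tau(F(x))x_{\a_i}=0$. By Lemma \ref{hee}, the generator $s_i$ right
divides $F(x)$, and Proposition \ref{divide}(i) applies.
\end{proof}

For part (iii) of the theorem we use rows in place of columns. Let $v$
be the sum of the $v_O$ over all $J$-orbits $O$, and let $u$ be the
corresponding sum of the $u_O$.

\begin{Lm}\label{row}
Let $x,y\in A^+$ satisfy $\sigma(x)v=\sigma(y)v$. Then $x$ left divides
$y\Delta_J^n$ for some $n\ge0$.
\end{Lm}

\begin{proof}
We first claim that $s_i$ left divides $y\Delta_J$ if and only if the
coefficient of $x_{\a_i}$ in $\tau(y)u$ is zero. By Lemma \ref{kill},
the columns of $\tau(y\Delta_J)$ indexed by roots of $\Phi_J$ vanish.
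Every other positive root occurs in $u$ with a power of $r$ as
coefficient. As there is no cancellation, the row of $\tau(y\Delta_J)$
indexed by $\a_i$ vanishes exactly when it annihilates $u$. Since
$\tau(y\Delta_J)u=\tau(y)u$, the claim follows from Lemma \ref{hee}.

Now use induction on the length of $x$, the case $x=1$ being trivial.
Let $x=s_ix'$. The coefficient of $x_{\a_i}$ in $\tau(x)u$ is zero by
Lemma \ref{hee}, and $\tau(x)u=\tau(y)u$. By the claim,
$y\Delta_J=s_iy'$ with $y'\in A^+$. As $\Delta_J$ fixes $v$ and
$\sigma_i$ is injective, $\sigma(x')v=\sigma(y')v$. By induction $x'$
left divides $y'\Delta_J^n$ for some $n$. So $x$ left divides
$y\Delta_J^{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(i). After multiplying both morphisms on the right by the same power
$h^k$, we may assume that they are positive paths $x$ and $y$. We use
induction on the sum of their lengths. If they are not both empty, we
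may suppose $x=x'a_i$. By Lemma \ref{column}, the column indexed by
$O_i$ of $\rho(x)=\rho(y)$ vanishes modulo $t$. By the same lemma,
$y=y'a_i$. The paths $x'$ and $y'$ have the same ends, and
$\rho(x')=\rho(y')$ because $\rho(a_i)$ is invertible. So $x'=y'$, and
$x=y$. The assertion on the fundamental group follows by taking both
ends to be the same chamber.

\nl(ii). Let $h$ be the half turn ending at a chamber of type $K$. By
\eqref{Fc}, we have $F(h)=\Delta\Delta_K^{-1}$. As $\Delta_K$ acts
trivially on $V^K$, the map $\rho(h)$ is the restriction of
$\sigma(\Delta)$. By Lemma \ref{delta} it is $t$ times an isomorphism
of $\cO$-modules. So $g=xh^k$ with $x$ positive implies that
$t^{-k}\rho(g)$ has entries in $\cO$. In particular $\inf(g)$ is
finite.

Take $k=\inf(g)$, let $K$ now be the type of the last chamber of $x$,
and suppose that $\rho(x)$ vanishes modulo $t$. By Lemma \ref{column},
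each $s_i$ with $i\notin K$ right divides $F(x)$. By \eqref{conj},
every generator of $A^+$ then right divides $F(x)\Delta_K$. Hence
$\Delta\Delta_K^{-1}$ right divides $F(x)$. By Proposition
\ref{divide}(ii), the path $x$ ends with a half turn, contrary to the
choice of $k$.

\nl(iii). The group $A_J$ fixes $v$. Conversely, suppose that $x^{-1}y$
fixes $v$, where $x,y\in A^+$. By Lemma \ref{row}, we have
$y\Delta_J^n=xb$ for some $n$ and some $b\in A^+$. The elements $xb$
and $x$ have the same effect on $v$. By Lemma \ref{row} again, $xb$
left divides $x\Delta_J^m$ for some $m$. So $b$ divides $\Delta_J^m$
and lies in $A_J^+$. We conclude that $x^{-1}y=b\Delta_J^{-n}$ belongs
to $A_J$. The normalizer of $A_J$ preserves the fixed space of $A_J$,
and by what we have just shown the kernel of its action there is $A_J$.
\end{proof}

Two questions are left open. The number $N$ exceeds the number of
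hyperplanes of $\cA^J$ whenever two positive restricted roots are
proportional, and we do not know whether one basis vector for each
hyperplane would suffice. Also, the construction needs an ambient
simply laced root system. It says nothing about those crystallographic
arrangements of rank three which are not restrictions of Weyl
arrangements.

\begin{thebibliography}{99}

\bibitem{Big} S.~Bigelow, Braid groups are linear, J. Amer. Math. Soc.
{\bf 14} (2001), 471--486.

\bibitem{BS} E.~Brieskorn and K.~Saito, Artin-Gruppen und
Coxeter-Gruppen, Invent. Math. {\bf 17} (1972), 245--271.

\bibitem{Cas} A.~Castella, On (twisted) Lawrence--Krammer
representations, arXiv:0803.1115.

\bibitem{CW} A.M.~Cohen and D.B.~Wales, Linearity of Artin groups of
finite type, Israel J. Math. {\bf 131} (2002), 101--123.

\bibitem{CL} M.~Cuntz and S.~Lentner, A simplicial complex of Nichols
algebras, Math. Z. {\bf 285} (2017), 647--683.

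\bibitem{Del} P.~Deligne, Les immeubles des groupes de tresses
g\'en\'eralis\'es, Invent. Math. {\bf 17} (1972), 273--302.

\bibitem{Dig} F.~Digne, On the linearity of Artin braid groups,
J. Algebra {\bf 268} (2003), 39--57.

\bibitem{God} E.~Godelle, Normalisateur et groupe d'Artin de type
sph\'erique, J. Algebra {\bf 269} (2003), 263--274.

\bibitem{Hee} J.-Y.~H\'ee, Une d\'emonstration simple de la fid\'elit\'e
de la repr\'esentation de Lawrence--Krammer--Paris, J. Algebra
{\bf 321} (2009), 1039--1048.

\bibitem{HW} Y.~Hirano and M.~Wemyss, Faithful actions from hyperplane
arrangements, Geom. Topol. {\bf 22} (2018), 3395--3433.

\bibitem{How} R.B.~Howlett, Normalizers of parabolic subgroups of
reflection groups, J. London Math. Soc. (2) {\bf 21} (1980), 62--80.

\bibitem{Kos} B.~Kostant, Root systems for Levi factors and Borel--de
Siebenthal theory, in: Symmetry and Spaces, Progr. Math. {\bf 278},
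Birkh\"auser, 2010, 129--152.

\bibitem{Kra} D.~Krammer, Braid groups are linear, Ann. of Math.
{\bf 155} (2002), 131--156.

\bibitem{Mar} I.~Marin, Krammer representations for complex braid
groups, arXiv:0711.3096.

\bibitem{Par} L.~Paris, Parabolic subgroups of Artin groups,
J. Algebra {\bf 196} (1997), 369--399.

\end{thebibliography}

\end{document}
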